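\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Packing Perfect Matchings: Beyond the Cubic Case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The perfect matching packing problem asks for as many pairwise edge-disjoint perfect matchings of a graph as possible. Holyer's theorem on cubic graphs rules out approximation ratios below $3$, unless $\mathrm{P}=\mathrm{NP}$. We determine the optimal exponent of the ratio. For multigraphs with $m$ adjacent pairs of vertices, ratio $O(\sqrt m)$ is attainable in polynomial time, while ratio $m^{1/2-\varepsilon}$ is NP-hard for every $\varepsilon>0$. The lower bound comes from a promise problem: for every $k\ge 3$, it is NP-hard to find two disjoint perfect matchings in a simple graph of maximum degree at most $k+1$ that has $k$ of them. The case of maximum degree exactly $k$ remains open for $k\ge4$.
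\end{abstract}

\section{Introduction}\label{sec:intro}

For a graph $G$, possibly with parallel edges, let $\nu(G)$ be the largest number of pairwise edge-disjoint perfect matchings in $G$. The \emph{perfect matching packing problem} is to find such a collection. If the edges are the games available in a tournament, then $\nu(G)$ is the number of rounds that can be played with nobody sitting out. If $G$ is $k$-regular, then $\nu(G)=k$ says that $G$ is $k$-edge-colorable.

Several neighboring problems are easy. A single perfect matching can be found by Edmonds' algorithm~\cite{Edm65}. By K\H{o}nig's edge-coloring theorem, a bipartite graph has $k$ disjoint perfect matchings exactly when it has a $k$-regular spanning subgraph, so the bipartite packing problem reduces to network flow. The covering counterpart, edge-coloring, can be solved within one color in simple graphs~\cite{Viz64} and has an asymptotic approximation scheme in multigraphs~\cite{SS08}.

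The exact packing problem is hard. Holyer~\cite{Hol81} proved that $3$-edge-colorability of cubic graphs is NP-complete. In a cubic graph, the complement of two disjoint perfect matchings is a third one, so it is NP-hard to distinguish $\nu=3$ from $\nu\le1$. Leven and Galil~\cite{LG83} extended Holyer's theorem to $k$-regular graphs, but the resulting gap is only $k$ versus $k-2$. To our knowledge, the factor $3$ from the cubic case is the strongest inapproximability bound in the literature, and it was not known whether the problem has a constant-factor approximation algorithm.

On the structural side, Rizzi~\cite{Riz99} constructed, for every $k\ge4$, a $k$-regular multigraph in which at least $k$ edges leave every odd set of vertices and yet every two perfect matchings intersect. The effect of higher connectivity is studied in~\cite{MS22,MMSW23}. Rizzi's graphs show that the natural linear programming relaxation has unbounded integrality gap. They leave open whether some other algorithm can make use of a large \emph{integral} packing. We show that none can, unless $\mathrm{P}=\mathrm{NP}$.

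\subsection{Bounded degree}

Our first result extends the gap of $3$ versus $1$ to $k$ versus $1$.

\begin{theorem}\label{thm:main}
Let $k\ge3$. Given a simple graph $G$ of maximum degree at most $k+1$, it is NP-hard to distinguish the case $\nu(G)\ge k$ from the case $\nu(G)\le1$.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no polynomial-time algorithm always finds $f(\nu(G))$ disjoint perfect matchings, for any function $f$ that tends to infinity.

The promise is very strong: in the first case, $G$ is the union of $k$ perfect matchings and one more matching. Vizing's theorem splits such a graph efficiently into $k+2$ matchings, which on average miss at most a $2/(k+2)$ fraction of the vertices. The difficulty lies in covering the remaining vertices.

\subsection{Unbounded degree}

Letting $k$ grow gives a polynomial gap. Write $n$ for the number of vertices and $m$ for the number of adjacent pairs of vertices. Equivalently, the input is a simple graph with $m$ edges and integer capacities. An algorithm has \emph{ratio} $\rho$ if it always returns at least $\nu(G)/\rho$ disjoint perfect matchings.

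\begin{theorem}\label{thm:threshold}
Let $\varepsilon>0$. The following hold for the perfect matching packing problem.
\begin{itemize}
\item A deterministic polynomial-time algorithm achieves ratio $8\sqrt m$.
\item It is NP-hard to achieve ratio $m^{1/2-\varepsilon}$, and also ratio $n^{1/2-\varepsilon}$.
\item On simple graphs, it is NP-hard to achieve ratio $n^{1/3-\varepsilon}$.
\end{itemize}
\end{theorem}

The algorithm is standard randomized rounding for packing programs~\cite{RT87,Rag88,Sri99}. We include it to show that the exponent of $m$ in the lower bound is optimal.

The reduction uses several earlier ideas. It starts from the directed two-paths problem of Fortune, Hopcroft, and Wyllie~\cite{FHW80}. Placing a copy of a two-paths instance at each of $\Theta(k^2)$ crossings is the method of Guruswami et al.~\cite{GKRSY03} for disjoint paths with $k$ terminal pairs. A related hardness result for two properly edge-colored paths with common ends appears in~\cite{ADFMMS08}. Gadgets that have several edges at each terminal but cannot be crossed by two disjoint matchings are in the spirit of~\cite{Riz99}.

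The obstacle to using the construction of~\cite{GKRSY03} directly is that a matching does not record which source should be joined to which sink. We enforce the pairing for just \emph{two} kinds of paths, by attaching the source of each kind on the same side as the sink of the other. We then nest this device $k-1$ times. Each level contains only one copy of the previous level, so the total size stays quadratic in $k$.

\section{Basic definitions}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. Graphs are finite and loopless. They may have parallel edges, each of which is listed in the input. Matchings are called \emph{disjoint} if they share no edge, so disjoint matchings may use different edges between the same two vertices. In all constructions, $k\ge3$ is an integer.

\begin{definition}
A \emph{link} is a graph with an even number of vertices, two of which are designated as \emph{terminals}. A matching of a link is \emph{on} if it covers all vertices, and \emph{off} if it covers exactly the non-terminal vertices.
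\end{definition}

By parity, every matching of a link that covers all non-terminal vertices is on or off.

\begin{definition}
A \emph{network} is a loopless digraph that may also have \emph{entries}, which are arcs with a head but no tail, and \emph{exits}, which are arcs with a tail but no head. A \emph{route} from an entry $p$ to an exit $q$ is a directed path, without repeated vertices, whose first arc is $p$ and whose last arc is $q$.
\end{definition}

Entries and exits count towards in-degrees and out-degrees. We pass from networks to graphs by the usual splitting of vertices.

\begin{definition}
The \emph{split graph} of a network has two vertices $v^-$ and $v^+$ for each vertex $v$, joined by $k-1$ parallel \emph{idle} edges. An arc from $u$ to $v$ becomes an edge $u^+v^-$. An entry with head $v$ becomes an edge with one end at $v^-$, and an exit with tail $u$ becomes an edge with one end at $u^+$.
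\end{definition}

A split graph will always be used inside a larger graph. The free ends of its entries and exits are attached to outside vertices, and no other edges are added at the vertices $v^\pm$. We identify each arc with the corresponding edge.

\begin{lemma}\label{lm:routes}
Let $M$ be a matching that covers all the vertices $v^\pm$ of a split graph. Then the arcs in $M$ form vertex-disjoint routes and directed cycles. In particular, $M$ contains as many entries as exits.
\end{lemma}

\begin{proof}
If $M$ contains an idle edge $v^-v^+$, then it contains no arc incident with $v$. Otherwise it contains exactly one arc with head $v$, covering $v^-$, and exactly one arc with tail $v$, covering $v^+$. The claim follows.
\end{proof}

\section{Tractability and hardness}\label{sec:tools}

This section contains the approximation algorithm and prepares the NP-hard problem from which we reduce.

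\subsection{Tractability}

\begin{theorem}\label{thm:algorithm}
The perfect matching packing problem has a deterministic polynomial-time algorithm with ratio $8\sqrt m$.
\end{theorem}

\begin{proof}
We may assume that $G$ has a perfect matching. Let $G_0$ be the underlying simple graph, and let $c_f\ge1$ be the multiplicity in $G$ of an edge $f$ of $G_0$. Consider the linear program
\[
\nu^*=\max\Bigl\{\sum_M\lambda_M \;:\; \lambda\ge0,\ \sum_{M\ni f}\lambda_M\le c_f\text{ for every }f\Bigr\},
\]
where $M$ ranges over the perfect matchings of $G_0$. Clearly $\nu(G)\le\nu^*$. Separation for the dual program is a minimum-weight perfect matching problem. Hence an optimal $\lambda$ with support of polynomial size can be found in polynomial time~\cite{Edm65,GLS81}.

Let $j=\lfloor\nu^*/(4\sqrt m)\rfloor$. If $j=0$, a single perfect matching is good enough. Otherwise $j\ge\nu^*/(8\sqrt m)$, and it suffices to find $j$ disjoint perfect matchings.

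Draw $M_1,\dots,M_j$ independently from the distribution $\lambda/\nu^*$. Each contains $f$ with some probability $p_f\le c_f/\nu^*$. Let $X$ be the number of pairs $(f,I)$ such that $I\subseteq[j]$, $|I|=c_f+1$, and $f\in M_i$ for all $i\in I$. Using $\binom{j}{b}\le(ej/b)^b$ and $c_f+1\ge2$, we get
\[
\mathbb{E}X=\sum_f\binom{j}{c_f+1}p_f^{\,c_f+1}
\le\sum_f\Bigl(\frac{ej}{\nu^*}\Bigr)^{c_f+1}
\le m\Bigl(\frac{e}{4\sqrt m}\Bigr)^2<1.
\]

Suppose that $M_1,\dots,M_i$ have been fixed and that $a_f$ of them contain $f$. The conditional expectation of $X$ is then
\[
\sum_f\ \sum_{b=0}^{c_f+1}\binom{a_f}{c_f+1-b}\binom{j-i}{b}p_f^{\,b},
\]
which is computable in polynomial time. We can therefore choose the matchings one at a time from the support of $\lambda$ without increasing this quantity. At the end $X=0$, so each $f$ is used at most $c_f$ times. Assigning different parallel edges to different uses gives $j$ disjoint perfect matchings of $G$.
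\end{proof}

\subsection{Hardness}

An instance of the \emph{two-paths problem} is a loopless digraph $F$ with four distinct vertices $s_1,t_1,s_2,t_2$. It is \emph{positive} if $F$ has vertex-disjoint directed paths from $s_1$ to $t_1$ and from $s_2$ to $t_2$, and \emph{negative} otherwise.

\begin{theorem}[\cite{FHW80}]\label{thm:fhw}
Deciding whether an instance of the two-paths problem is positive is NP-complete.
\end{theorem}

We need a version for arc-disjoint routes. The cycles in item~(a) below are what allows us to use only $k-1$ idle edges at each vertex, and so to keep the degree at most $k+1$.

\begin{lemma}\label{lm:network}
From an instance of the two-paths problem one can construct in polynomial time a network $D$ with entries $p_1,p_2$ and exits $q_1,q_2$, with all in-degrees and out-degrees at most $2$, such that the following hold.
\begin{itemize}
\item[(a)] If the instance is positive, then $D$ has a route $P_1$ from $p_1$ to $q_1$, a route $P_2$ from $p_2$ to $q_2$, and a union $C$ of vertex-disjoint directed cycles, such that $P_1,P_2,C$ are pairwise arc-disjoint and together visit every vertex of $D$.
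\item[(b)] If the instance is negative, then every route from $p_1$ to $q_1$ shares an arc with every route from $p_2$ to $q_2$.
\end{itemize}
\end{lemma}

\begin{proof}
For $i=1,2$, add to $F$ an entry $p_i$ with head $s_i$ and an exit $q_i$ with tail $t_i$. Then replace each vertex $v$ by a digraph $R_v$ as follows.

List the arcs incident with $v$ as $g_1,\dots,g_d$, with all incoming arcs before all outgoing arcs. The digraph $R_v$ has vertices $a_1,b_1,\dots,a_d,b_d$, arcs $a_hb_h$ and $b_ha_h$ for $h\in[d]$, and arcs $b_ha_{h+1}$ for $h<d$. If $g_h$ is incoming, its head becomes $b_h$. If $g_h$ is outgoing, its tail becomes $a_h$. In the resulting network $D$, all in-degrees and out-degrees are at most $2$.

For (a), take the two vertex-disjoint paths in $F$ and extend them by their entries and exits. If such a path enters $v$ by $g_h$ and leaves by $g_l$, then $h<l$, and we lead it through $R_v$ along
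\[
b_h,\ a_{h+1},\ b_{h+1},\ \dots,\ b_{l-1},\ a_l .
\]
This gives vertex-disjoint routes $P_1$ and $P_2$ that use no arc of the form $b_ha_h$. Let $C$ consist of all $2$-cycles $a_hb_ha_h$ whose arc $a_hb_h$ lies on neither route. These cycles are vertex-disjoint and share no arc with the routes. Every pair $a_h,b_h$ lies on a route or on a cycle of $C$.

For (b), observe that if $v$ has exactly $h$ incoming arcs, then every route passing through $R_v$ uses the arc $b_ha_{h+1}$. So two arc-disjoint routes cannot visit the same $R_v$. Arc-disjoint routes from $p_1$ to $q_1$ and from $p_2$ to $q_2$ would therefore give vertex-disjoint walks in $F$ from $s_1$ to $t_1$ and from $s_2$ to $t_2$, and the instance would be positive.
\end{proof}

\section{The links $L_w$}\label{sec:links}

Fix an instance of the two-paths problem. Let $D$ be the network from Lemma~\ref{lm:network}, and let $N\ge2$ be its number of vertices. We construct links $L_1,\dots,L_k$. The link $L_w$ will have $w$ disjoint on matchings if the instance is positive, and no two if it is negative.

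The link $L_1$ is a single edge joining its terminals. For $1\le w<k$, we build $L_{w+1}$ as follows.
\begin{itemize}
\item Take a copy of $L_w$ and call its terminals $s$ and $y$. Add two new vertices $x$ and $t$, and join $x$ to $y$ by $k-w$ parallel edges.
\item Take copies $D_1,\dots,D_w$ of $D$. For each $i<w$, merge the exit $q_2$ of $D_i$ and the entry $p_2$ of $D_{i+1}$ into one arc, called a \emph{connector}. Call the resulting network the \emph{chain}, and add its split graph.
\item For every $i\in[w]$, attach the entry $p_1$ of $D_i$ to $x$ and the exit $q_1$ of $D_i$ to $t$.
\item Attach the entry $p_2$ of $D_1$ to $t$ and the exit $q_2$ of $D_w$ to $s$.
\end{itemize}
The terminals of $L_{w+1}$ are $s$ and $t$. We have added an even number of vertices, so $L_{w+1}$ is a link. Note that the routes from $p_1$ to $q_1$ run towards $t$, whereas a route along the whole chain runs away from $t$.

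We first record the parameters of the construction.

\begin{lemma}\label{lm:size}
The graph $L_k$ has maximum degree at most $k+1$ and edge multiplicities at most $k-1$. It has at most $k^2N$ vertices and at most $2k^2N$ adjacent pairs.
\end{lemma}

\begin{proof}
By induction, both terminals of $L_w$ have degree $w$. In $L_{w+1}$, the vertices $x$ and $y$ thus have degree $w+(k-w)=k$. A vertex of a split graph is incident with $k-1$ idle edges and at most two arcs. The only parallel edges are idle edges and edges $xy$.

The step from $L_w$ to $L_{w+1}$ adds $2+2wN$ vertices. Since $D$ has at most $2N+2$ arcs, it adds at most $1+w(3N+2)$ adjacent pairs. Hence $L_k$ has $2k+k(k-1)N\le k^2N$ vertices and at most $k+\binom k2(3N+2)\le 2k^2N$ adjacent pairs.
\end{proof}

The next two lemmas treat positive and negative instances, respectively.

\begin{lemma}\label{lm:complete}
If the instance is positive, then for every $w\in[k]$ the link $L_w$ has pairwise disjoint matchings $M_1,\dots,M_k$ such that $M_1,\dots,M_w$ are on and $M_{w+1},\dots,M_k$ are off.
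\end{lemma}

\begin{proof}
For $w=1$, let $M_1$ consist of the only edge and let the other matchings be empty. Given such matchings in $L_w$, where $w<k$, we extend them to $L_{w+1}$ in four steps.
\begin{enumerate}
\item Add a different edge $xy$ to each of the $k-w$ matchings $M_{w+1},\dots,M_k$.
\item For each $i\in[w]$, add the route $P_1$ of $D_i$ to $M_i$. Add the routes $P_2$ of all the copies to $M_{w+1}$. Together they form one route along the chain.
\item For each $i\in[w]$, choose an index $c\in[k]\setminus\{i,w+1\}$, which is possible as $k\ge3$, and add the cycles $C$ of $D_i$ to $M_c$.
\item For each vertex $v$ of the chain, add a different idle edge $v^-v^+$ to each matching that has no arc incident with $v$.
\end{enumerate}
By Lemma~\ref{lm:network}(a), no arc is used twice, and after step~3 every vertex of the chain is incident with an arc of at least one matching. So step~4 needs at most $k-1$ idle edges at each vertex.

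Inside a copy $D_i$, the sets $P_1$, $P_2$, and $C$ go to three different matchings. It follows that each matching covers every vertex $v^\pm$ exactly once. The non-terminal vertices of $L_w$ are still covered exactly once, and it remains to check $s,y,x,t$.

For $i\le w$, the matching $M_i$ covers $s$ and $y$ inside $L_w$, and it covers $x$ and $t$ by the first and last arcs of its route. The matching $M_{w+1}$ covers $x$ and $y$ by an edge $xy$, and it covers $t$ and $s$ by the first and last arcs of its route. These $w+1$ matchings are on. Each remaining matching contains an edge $xy$ and covers neither $s$ nor $t$, so it is off.
\end{proof}

\begin{lemma}\label{lm:sound}
If the instance is negative, then for every $w\in[k]$ any two on matchings of $L_w$ share an edge.
\end{lemma}

\begin{proof}
This is clear for $w=1$. Assume it for some $w<k$, and let $M$ be an on matching of $L_{w+1}$. The restriction of $M$ to the edges of $L_w$ covers all non-terminal vertices of $L_w$, so it is on or off. This gives two types.

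\begin{itemize}
\item Type 1: the restriction is on. Then $s$ and $y$ are covered inside $L_w$. So $M$ does not contain the exit attached to $s$, and it covers $x$ by the entry $p_1$ of some $D_i$. The only other entry or exit of the chain in $M$ is the edge covering $t$. By Lemma~\ref{lm:routes}, this edge is an exit, so it is the exit $q_1$ of some $D_j$. By the same lemma, $M$ contains a route from the entry $p_1$ of $D_i$ to the exit $q_1$ of $D_j$.

\item Type 2: the restriction is off. Then $y$ is matched to $x$, and $s$ is covered by the exit $q_2$ of $D_w$. By Lemma~\ref{lm:routes}, the edge covering $t$ is an entry, so it is the entry $p_2$ of $D_1$. Moreover, $M$ contains a route from this entry to the exit $q_2$ of $D_w$.
\end{itemize}

Suppose that $M$ and $M'$ are disjoint on matchings of $L_{w+1}$. They are not both of type~1, by the induction hypothesis. They are not both of type~2, since both would contain the exit $q_2$ of $D_w$. So we may assume that $M$ has type~1 and $M'$ has type~2. Let $P$ and $P'$ be their routes.

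The connectors are the only arcs between different copies of $D$. Therefore $P'$ uses every connector, and it crosses every copy from $p_2$ to $q_2$. The route $P$ is arc-disjoint from $P'$, so it uses no connector. It thus stays in one copy $D_i$, which it crosses from $p_1$ to $q_1$. These two arc-disjoint routes in $D_i$ contradict Lemma~\ref{lm:network}(b).
\end{proof}

The perfect matchings of $L_k$ are exactly its on matchings. The three lemmas therefore give the following reduction.

\begin{theorem}\label{thm:reduction}
Given an instance of the two-paths problem and an integer $k\ge3$, the graph $G=L_k$ can be constructed in time polynomial in $k$ and the size of the instance. It has maximum degree at most $k+1$ and satisfies $n,m\le2k^2N$. If the instance is positive, then $\nu(G)\ge k$. If it is negative, then $\nu(G)\le1$.
\end{theorem}

Lemma~\ref{lm:simple} in Appendix~\ref{sec:simple} turns $G$ into a simple graph $G'$ with the same degree bound and the same gap. The graph $G'$ has at most $k^2N+2k\cdot2k^2N\le5k^3N$ vertices.

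\begin{proof}[Proof of Theorem~\ref{thm:main}]
For fixed $k$, the construction of $G'$ is a polynomial-time reduction from the two-paths problem, which is NP-hard by Theorem~\ref{thm:fhw}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
The first item is Theorem~\ref{thm:algorithm}. For the others, we may assume $\varepsilon<1/3$. Choose $k=(5N)^{\lceil1/\varepsilon\rceil}$. Then $G$ and $G'$ can be constructed in polynomial time, and $k^\varepsilon\ge5N$. Consequently,
\[
(2k^2N)^{1/2-\varepsilon}\le2N\,k^{1-2\varepsilon}<k
\qquad\text{and}\qquad
(5k^3N)^{1/3-\varepsilon}\le5N\,k^{1-3\varepsilon}<k .
\]
An algorithm as in the second item has ratio less than $k$ on $G$, and one as in the third item has ratio less than $k$ on $G'$. Either algorithm returns at least two disjoint perfect matchings if and only if the instance is positive.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

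Packing perfect matchings is far harder to approximate than covering the edges by matchings. Unless $\mathrm{P}=\mathrm{NP}$, the best exponent of $m$ in the approximation ratio is $1/2$, and no fixed number of promised disjoint perfect matchings allows us to find two of them efficiently.

A graph with $k$ disjoint perfect matchings has minimum degree at least $k$, so the degree bound in Theorem~\ref{thm:main} could be lowered by at most one. For $k=3$, Holyer's theorem does this. We have not been able to do it for larger $k$.

\begin{question}
For $k\ge4$, is it NP-hard to find two disjoint perfect matchings in a $k$-edge-colorable $k$-regular graph?
\end{question}

Our reduction does not adapt directly. To make the split graph regular by changing the numbers of idle edges, we would need the in-degree of every vertex of $D$ to equal its out-degree. In such a network, deleting a route from $p_1$ to $q_1$ always leaves a route from $p_2$ to $q_2$.

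The optimal exponent in terms of $n$ also remains unknown, both for multigraphs and for simple graphs. In both cases Theorem~\ref{thm:algorithm} gives only the ratio $O(n)$.

\appendix

\section{Simple graphs}\label{sec:simple}

We remove parallel edges by inserting complete bipartite graphs, a variant of Meredith's construction~\cite{Mer73}. We use the fact that idempotent Latin squares exist for every order $k\ge3$ (see, e.g.,~\cite{LR08}). Equivalently, if the edges of a perfect matching of $K_{k,k}$ receive $k$ different colors, then this assignment extends to a proper $k$-edge-coloring of $K_{k,k}$.

\begin{lemma}\label{lm:simple}
Let $k\ge3$, and let $G$ be a graph with $n$ vertices, $m$ adjacent pairs, maximum degree at most $k+1$, and edge multiplicities at most $k$. One can construct, in time polynomial in $n$ and $k$, a simple graph $G'$ with at most $n+2km$ vertices and maximum degree at most $k+1$ such that
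\begin{itemize}
\item[(a)] $\nu(G')\le\nu(G)$, and
\item[(b)] if $\nu(G)\ge k$, then $\nu(G')\ge k$.
\end{itemize}
\end{lemma}

\begin{proof}
Do the following for every pair $u,v$ joined by parallel edges $f_1,\dots,f_\mu$ with $\mu\ge2$. Delete these edges, add a new copy of $K_{k,k}$ with sides $\{a_1,\dots,a_k\}$ and $\{b_1,\dots,b_k\}$, and add the edges $ua_i$ and $vb_i$ for $i\in[\mu]$. The resulting graph $G'$ is simple. The old vertices keep their degrees, and the new vertices have degree $k$ or $k+1$.

For (a), consider a perfect matching of $G'$ and one of the inserted graphs. Its two sides have the same size, so the matching contains an edge $ua_i$ if and only if it contains an edge $vb_j$. In that case, replace these two edges by $f_i$. Doing this for all the inserted graphs and discarding their internal edges gives a perfect matching of $G$. The edge $f_i$ is chosen only when $ua_i$ was used, so disjoint matchings of $G'$ give disjoint matchings of $G$.

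For (b), let $M_1,\dots,M_k$ be disjoint perfect matchings of $G$, and consider one set of parallel edges $f_1,\dots,f_\mu$. Each $M_c$ contains at most one of them. We can therefore give the edges $a_1b_1,\dots,a_kb_k$ different colors from $[k]$ so that $a_ib_i$ has color $c$ whenever $f_i\in M_c$. Extend this to a proper $k$-edge-coloring of $K_{k,k}$, and add the edges of color $c$ to $M_c$. Whenever $f_i\in M_c$, replace the two edges $f_i$ and $a_ib_i$ in $M_c$ by $ua_i$ and $vb_i$. Once all sets of parallel edges have been treated, we have $k$ disjoint perfect matchings of $G'$.
\end{proof}

\end{document}
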